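\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\loc{{\operatorname{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Uniqueness for mass-critical NLS]{A short proof of global existence and uniqueness results for weak solutions of the mass-critical non-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that the focusing mass-critical NLS $iu_t+\Delta u=-|u|^{4/d}u$ has a unique global semi-Strichartz class solution for each finite mass datum when $d\geq4$. He also showed that for $d\geq 5$, spherically symmetric solutions in $C^0_tL^2_x$ automatically lie in the Strichartz class, and so are unique. We give short proofs of these theorems. The in/out decomposition of radial waves is replaced by an elementary Hilbert space identity, combined with the dispersive and endpoint Strichartz estimates. Spherical symmetry plays no role, so we obtain unconditional uniqueness for all finite mass data in dimensions $d\geq5$, as Tao conjectured. An example shows that it fails for $d=4$.
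\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and its solution classes}

Let $d\geq4$, and let $I$ be a time interval containing $t_0$. We study solutions $u:I\times\R^d\to\C$ of
\begin{equation}\label{nls}
iu_t+\Delta u=F(u),\qquad u(t_0)=u_0,\qquad F(z):=-|z|^{4/d}z,
\end{equation}
where $u_0$ has finite mass $M(u_0):=\int_{\R^d}|u_0|^2\,dx$. The equation is always understood in the integral form
\begin{equation}\label{duhamel}
u(t)=e^{i(t-t_0)\Delta}u_0-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds.
\end{equation}
We reserve three letters for exponents, and use primes for their duals:
$$p:=\frac{2d}{d+4},\qquad q:=\frac{2d}{d-2},\qquad r:=\frac{2(d+2)}{d}.$$
The following terminology is that of \cite{tao}.

\begin{definition}[Solution classes]
A function $u\in L^\infty_{t,\loc}L^2_x(I\times\R^d)$ satisfying \eqref{duhamel} for almost every $t$ is a \emph{weak solution}. It is \emph{strong} if it lies in $C^0_{t,\loc}L^2_x$, and \emph{Strichartz class} if it lies in $C^0_{t,\loc}L^2_x\cap L^2_{t,\loc}L^q_x$. It is \emph{semi-strong} (resp.\ \emph{semi-Strichartz class}) if it is strong (resp.\ Strichartz class) on some set $I\cap[t,t+\delta)$, $\delta>0$, for each $t\geq t_0$ in $I$, and on some set $I\cap(t-\delta,t]$ for each $t\leq t_0$ in $I$.
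\end{definition}

For a weak solution we have $F(u)\in L^\infty_{t,\loc}L^p_x$. Since $L^p_x\subset H^{-3}_x$, the right side of \eqref{duhamel} is a continuous $H^{-3}_x$-valued function, and we use it to define $u(t)$ at every time. Then $u$ is locally bounded and weakly continuous in $L^2_x$. Expanding the square, we obtain
\begin{equation}\label{cosine}
M(u(t)-u(t_1))=M(u(t))-M(u(t_1))+o(1)\qquad\text{as }t\to t_1.
\end{equation}

\subsection{Main results}

Strichartz class solutions are unique but can blow up, while weak solutions are global but not unique. The first result of \cite{tao} is that the semi-Strichartz class has both properties. Below, $\eps_d>0$ is a small constant depending only on $d$.

\begin{theorem}[Global existence and uniqueness]\label{main}
Let $d\geq4$, $u_0\in L^2_x(\R^d)$ and $t_0\in\R$. Then \eqref{nls} has a semi-Strichartz class solution $u\in L^\infty_tL^2_x(\R\times\R^d)$, and every semi-Strichartz class solution on an interval containing $t_0$ is a restriction of $u$. The mass $M(u(t))$ is piecewise constant, non-increasing for $t\geq t_0$ and non-decreasing for $t\leq t_0$. It has finitely many jumps, each of size at least $\eps_d$, and they occur precisely at the times near which $u$ is not Strichartz class.
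\end{theorem}

Let $Q$ be the ground state, that is, the positive radial $H^1_x$ solution of $\Delta Q+Q^{1+4/d}=Q$.

\begin{theorem}[Size of the jumps]\label{quant}
Each jump in Theorem \ref{main} has size at least $M(Q)$.
\end{theorem}

The deepest results of \cite{tao} are the next two theorems, which are proved there for spherically symmetric $u$. We do not need that assumption.

\begin{theorem}[Unconditional uniqueness]\label{uncond}
Let $d\geq5$. For a weak solution $u$ on $I$, the following are equivalent:
\begin{itemize}
\item[(i)] $u$ is Strichartz class;
\item[(ii)] $u$ is strong;
\item[(iii)] $M(u(t))$ is constant;
\item[(iv)] $M(u(t))$ is continuous;
\item[(v)] $\limsup_{t'\to t}M(u(t'))\leq M(u(t))+\eps_d$ for all $t\in I$.
\end{itemize}
In particular, a strong solution is determined by its initial data.
\end{theorem}

\begin{theorem}[One-sided version]\label{semis}
Let $d\geq5$. For a weak solution $u$ to \eqref{nls} on $I$, the following are equivalent:
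\begin{itemize}
\item[(i)] $u$ is the restriction to $I$ of the solution in Theorem \ref{main};
\item[(ii)] $u$ is semi-strong;
\item[(iii)] \textup{(iv)} holds, and $M(u(t))$ is piecewise constant with finitely many jumps, each of size at least $M(Q)$;
\item[(iv)] $M(u(t))$ is right-continuous for $t\geq t_0$ and left-continuous for $t\leq t_0$;
\item[(v)] $\limsup M(u(t'))\leq M(u(t))+\eps_d$ for all $t\in I$, where $t'\to t^+$ if $t\geq t_0$, and $t'\to t^-$ if $t\leq t_0$.
\end{itemize}
\end{theorem}

\begin{remark}
It was tentatively conjectured in \cite{tao} that strong solutions are unique without symmetry, and suggested that the radial result extends to $d=4$. Theorem \ref{uncond} confirms the conjecture for $d\geq5$; we know of no earlier proof. In Section \ref{four-sec} we show that uniqueness fails for $d=4$, even for small radial data.
\end{remark}

\subsection{The method, and earlier work}

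The proof of Theorem \ref{uncond} in \cite{tao} splits each Littlewood--Paley piece of a radial solution into incoming and outgoing waves. Kernel bounds derived from Bessel asymptotics give Strichartz control away from the origin, and a recursion over dyadic annuli then reaches the origin. None of this is needed here. We rely instead on the identity
\begin{equation}\label{identity}
\int_\R\Big\|\int_{t-T}^tg\Big\|^2dt
=T\Big\|\int_\R g\Big\|^2-\iint\min(T,|s-s'|)\,\langle g(s),g(s')\rangle\,ds\,ds',
\end{equation}
valid for any $T>0$ and any integrable Hilbert space valued $g$. It follows on expanding the squares, because the set of $t$ with $s,s'\in[t-T,t]$ has measure $T-\min(T,|s-s'|)$.

When $g$ is a Duhamel integrand, the first term on the right is controlled by the mass. The second has a weight vanishing on the diagonal, and this lets us bound it by the $L^2_tL^p_x$ norm of the forcing term, a norm which is finite for a weak solution. One absorption argument then finishes the proof.

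The ingredients have precedents. Identity \eqref{identity} is a time-averaged relative of the double Duhamel trick of \cite{ckstt}, used in dimensions $d\geq5$ in \cite{kv}. Subtracting the trace on the characteristic set to obtain an $L^2$ bound from $L^p$ forcing is the idea behind the estimates of Goldberg \cite{goldberg} for the Helmholtz equation and Foster \cite{foster} for the wave equation. The summation over level sets in Lemma \ref{weighted} adapts the method of Keel and Tao \cite{kt}; see also \cite{foschi}, \cite{vilela}. For unconditional uniqueness at positive regularity see \cite{kato}, \cite{ft}, \cite{hf}, and the recent work of Luo and Zheng \cite{lz} on the cubic equation in $\dot H^{1/2}(\R^3)$. Those arguments use Sobolev embedding, which gives nothing in $L^2_x$.

Theorem \ref{main} is proved in Section \ref{main-sec} by a finite induction, which replaces the connectedness argument and the Picard iterations of \cite{tao}. Section \ref{quant-sec} proves Theorem \ref{quant}. It follows the radial argument of \cite{tao}, with Dodson's scattering theorem as input, and is used only for the constant $M(Q)$ in Theorem \ref{semis}(iii). The heart of the paper is Section \ref{smooth-sec}, which can be read on its own. Theorems \ref{uncond} and \ref{semis} are deduced from it in Section \ref{proofs-sec}.

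\subsection{Standard facts}

Implied constants depend only on $d$, unless a subscript indicates otherwise. We use the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}\psi\|_{L^{\rho'}_x}\lesssim|t|^{-d(1/\rho-1/2)}\|\psi\|_{L^\rho_x},\qquad1\leq\rho\leq2,
\end{equation}
and the Strichartz estimates \cite{kt}: if $iz_t+\Delta z=f_1+f_2+f_3$ in integral form on an interval containing $t_1$, then
\begin{equation}\label{str}
\|z\|_{C^0_tL^2_x\cap L^2_tL^q_x\cap L^r_{t,x}}\lesssim\|z(t_1)\|_{L^2_x}+\|f_1\|_{L^1_tL^2_x}+\|f_2\|_{L^2_tL^{q'}_x}+\|f_3\|_{L^{r'}_{t,x}}.
\end{equation}
H\"older's inequality gives
\begin{equation}\label{holder}
\|Va\|_{L^p_x}\leq\|V\|_{L^{d/2}_x}\|a\|_{L^2_x},\qquad\|Vb\|_{L^{q'}_x}\leq\|V\|_{L^{d/2}_x}\|b\|_{L^q_x}.
\end{equation}
Taking $V=|u|^{4/d}$ and using \eqref{str}, we see that \emph{a weak solution in $L^2_{t,\loc}L^q_x$ is Strichartz class}.

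We also use the classical local theory \cite{cw}, \cite{caz}. Every $u_0\in L^2_x$ has a Strichartz class solution on a neighbourhood of $t_0$. Such solutions conserve mass, and two of them on an interval coincide if they agree at one time.

\section{Proof of Theorem \ref{main}}\label{main-sec}

Near a time where little mass is lost, the nonlinearity acts as a small potential.

\begin{lemma}[Splitting the nonlinearity]\label{split}
Let $d\geq4$ and $\eps>0$, let $u$ be a weak solution on $I$, and let $t_1\in I$ satisfy $\limsup_{t\to t_1}M(u(t))\leq M(u(t_1))+\eps$. Then on some compact interval $J$ which is a neighbourhood of $t_1$ in $I$, we can write
$$F(u)=Vu+G,\qquad\|V\|_{L^\infty_tL^{d/2}_x}\lesssim\eps^{2/d},\qquad G\in L^1_tL^2_x.$$
\end{lemma}

\begin{proof}
By \eqref{cosine} we can choose $J$ so that $\|u(t)-u(t_1)\|_{L^2_x}\leq2\eps^{1/2}$ on $J$. Take a bounded $\psi$ with $\|\psi-u(t_1)\|_{L^2_x}\leq\eps^{1/2}$, let $\lambda:=2\|\psi\|_{L^\infty_x}$, and set
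$$V:=-|u|^{4/d}1_{|u|>\lambda},\qquad G:=F(u)1_{|u|\leq\lambda}.$$
Where $|u|>\lambda$ we have $|u|\leq2|u-\psi|$, so $\|V(t)\|_{L^{d/2}_x}\leq(6\eps^{1/2})^{4/d}$. Finally, $|G|\leq\lambda^{4/d}|u|$.
\end{proof}

We construct the solution for $t\geq t_0$; the other half is obtained by time reversal. Let $[t_0,t_1)$ be the maximal forward lifespan of the Strichartz class solution $u$ with data $u_0$. If $t_1=\infty$ there is nothing more to do. Otherwise $u$, being bounded in $L^2_x$, is a weak solution on $[t_0,t_1]$. We claim that
\begin{equation}\label{drop}
M(u(t_1))<M(u_0)-\eps_d.
\end{equation}
If not, Lemma \ref{split} applies with $\eps=\eps_d$ on some $J=[\tau,t_1]$. For $\tau<T<t_1$, \eqref{str} and \eqref{holder} give
$$\|u\|_{L^2_tL^q_x([\tau,T])}\lesssim\|u_0\|_{L^2_x}+\|G\|_{L^1_tL^2_x(J)}+\eps_d^{2/d}\|u\|_{L^2_tL^q_x([\tau,T])}.$$
The last term is finite, and can be absorbed if $\eps_d$ is small. Letting $T\to t_1$, we find that $u$ is Strichartz class on $[t_0,t_1]$. The local theory then continues it past $t_1$, contradicting maximality. This proves \eqref{drop}.

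Now restart from the data $u(t_1)$ at time $t_1$, and repeat. By \eqref{drop}, there are at most $M(u_0)/\eps_d$ restarts. The result is a weak solution on $[t_0,\infty)$ which is Strichartz class, with constant mass, on each of the intervals $[t_0,t_1),\dots,[t_n,\infty)$. Its mass drops by more than $\eps_d$ at each of $t_1,\dots,t_n$, so it is not Strichartz class near these times. After joining the two halves, it is Strichartz class near every time other than a restart time, including $t_0$.

For uniqueness, let $\tilde u$ be a semi-Strichartz class solution on $I$ which differs from $u$ at some time after $t_0$. Let $T$ be the infimum of such times. Weak continuity gives $\tilde u(T)=u(T)$. Both solutions are Strichartz class on some $[T,T+\delta)\subset I$, so they agree there, which contradicts the choice of $T$. Times before $t_0$ are treated in the same way. \qed

\section{Proof of Theorem \ref{quant}}\label{quant-sec}

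We use the following theorem of Dodson \cite{dodson}, in the uniform form set up in Section 2 of that paper. For radial data it is due to Killip, Visan and Zhang \cite{kvz}.

\begin{theorem}[Scattering below the ground state mass]\label{dodson}
For each $m<M(Q)$ there is $A<\infty$ such that all data of mass at most $m$ have a global Strichartz class solution $v$ with $\|v\|_{L^r_{t,x}(\R\times\R^d)}\leq A$.
\end{theorem}

Suppose the mass has a jump of size less than $m<M(Q)$ at a time $t_1$, say $t_1>t_0$. Take $\tau<t_1$ close to $t_1$. Then $u$ is Strichartz class on $[\tau,t_1)$, and $M(u(\tau)-u(t_1))\leq m$ by \eqref{cosine}. Let $v$ be the solution from Theorem \ref{dodson} with $v(\tau)=u(\tau)-u(t_1)$, and put
$$y(t):=\|u-v\|_{L^r_{t,x}([\tau,t])},\qquad\delta:=\|e^{it\Delta}u(t_1)\|_{L^r_{t,x}([0,t_1-\tau])}.$$
The function $y$ is continuous on $[\tau,t_1)$ with $y(\tau)=0$, and $\delta\to0$ as $\tau\to t_1$.

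Divide $[\tau,t_1]$ into $O_{A,\kappa}(1)$ intervals $[s_{j-1},s_j]$, on each of which $\|v\|_{L^r_{t,x}}^{4/d}\leq\kappa$. Since $|F(u)-F(v)|\lesssim(|v|^{4/d}+|u-v|^{4/d})|u-v|$, \eqref{str} and H\"older's inequality give
$$y(t)\leq\delta+C\big(A^{4/d}y(s_{j-1})+\kappa y(t)+y(t)^{1+4/d}\big)$$
for $t\in[s_{j-1},s_j]$ with $t<t_1$, where $C=C(d)$. Fix $\kappa:=1/(4C)$. As long as $y^{4/d}\leq\kappa$, we get $y(t)\leq2\delta+2CA^{4/d}y(s_{j-1})$, and hence $y\lesssim_A\delta$ by induction on $j$. When $\delta$ is small, this bound persists on all of $[\tau,t_1)$ by continuity.

Thus $u\in L^r_{t,x}$ and $F(u)\in L^{r'}_{t,x}$ on $[\tau,t_1]$. By \eqref{str}, $u$ is continuous in $L^2_x$ on $[\tau,t_1]$, so there is no jump at $t_1$. This contradiction proves the theorem. \qed

\section{A smoothing effect for rough linear solutions}\label{smooth-sec}

The absorption in Section \ref{main-sec} was legitimate because the $L^2_tL^q_x$ norm was known to be finite. We now remove that assumption. Throughout this section $d\geq5$, and $I=[t_1,t_2]$ is compact.

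\begin{theorem}[Smoothing effect]\label{smooth}
Let $u\in L^\infty_tL^2_x(I\times\R^d)$ solve $iu_t+\Delta u=Vu+G$ in integral form, where $G\in L^1_tL^2_x$ and $\|V\|_{L^\infty_tL^{d/2}_x}\leq\eta$. If $\eta$ is small enough depending on $d$, then
$$\|u\|_{L^2_tL^q_x}\lesssim\|u\|_{L^\infty_tL^2_x}+\|G\|_{L^1_tL^2_x}.$$
\end{theorem}

We first estimate the last term of \eqref{identity}. For $f,\tilde f\in L^2_{t,x}(\R\times\R^d)$, define
$$B(f,\tilde f):=\iint|s-s'|\,\big|\langle e^{-is\Delta}f(s),e^{-is'\Delta}\tilde f(s')\rangle_{L^2_x}\big|\,ds\,ds'.$$

\begin{lemma}[Weighted bilinear estimate]\label{weighted}
If $f\in L^2_{t,x}\cap L^2_tL^p_x$, then $B(f,f)\lesssim\|f\|_{L^2_tL^p_x}^2$.
\end{lemma}

\begin{proof}
For every $T>0$ we have
\begin{equation}\label{nearfar}
B(f,\tilde f)\lesssim T^{2-d/2}\|f\|_{L^2_tL^1_x}\|\tilde f\|_{L^2_tL^1_x}+T^{3/2}\|f\|_{L^2_{t,x}}\|\tilde f\|_{L^2_tL^{q'}_x}.
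\end{equation}
Indeed, the region $|s-s'|>T$ gives the first term, by \eqref{disp} with $\rho=1$ and Young's inequality. Here we use $\int_T^\infty\sigma^{1-d/2}\,d\sigma\lesssim T^{2-d/2}$, which requires $d>4$. In the remaining region, fix $s$ and apply \eqref{str} to the free wave $e^{i(s'-s)\Delta}f(s)$. This bounds the $s'$ integral by a constant times
$$T\|f(s)\|_{L^2_x}\|\tilde f\|_{L^2_tL^{q'}_x([s-T,s+T])}.$$
Cauchy--Schwarz in $s$ then gives the second term.

Let $\mu(t):=\|f(t)\|_{L^p_x}$. For $N\in2^{\mathbf Z}$, let $f_N$ be the restriction of $f$ to the set where $N^{d/p}\mu(t)<|f|\leq(2N)^{d/p}\mu(t)$, so that $f=\sum_Nf_N$. Write $\|f_N(t)\|_{L^p_x}^p=\beta_N(t)\mu(t)^p$, where $\beta_N\geq0$ and $\sum_N\beta_N(t)=1$. For $1\leq\rho\leq2$,
$$\|f_N(t)\|_{L^\rho_x}\lesssim N^{d/p-d/\rho}\mu(t)\beta_N(t)^{1/\rho}\leq N^{d/p-d/\rho}\mu(t)\beta_N(t)^{1/2}.$$
Set $c_N^2:=\int\mu^2\beta_N\,dt$. Then $\sum_Nc_N^2=\|f\|_{L^2_tL^p_x}^2$, and
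$$\|f_N\|_{L^2_tL^1_x}\lesssim N^{2-d/2}c_N,\qquad\|f_N\|_{L^2_tL^{q'}_x}\lesssim Nc_N,\qquad\|f_N\|_{L^2_{t,x}}\lesssim N^2c_N.$$
For $N\leq N'$, \eqref{nearfar} therefore gives
$$B(f_N,f_{N'})\lesssim\big[(TNN')^{2-d/2}+(TNN')^{3/2}(N/N')^{1/2}\big]c_Nc_{N'}.$$
Choose $T$ so that $TNN'=(N'/N)^{1/6}$. As $d\geq5$, the bracket is at most $2(N/N')^{1/12}$. Since $B$ is symmetric and subadditive in each argument, Schur's test yields
\[B(f,f)\lesssim\sum_{N\leq N'}(N/N')^{1/12}c_Nc_{N'}\lesssim\sum_Nc_N^2.\qedhere\]
\end{proof}

A Duhamel integral with forcing in $L^2_tL^p_x$ need not have finite mass. The next proposition shows that if it does at the final time, then it is the sum of an $L^2_{t,x}$ function and an $L^2_tL^q_x$ function.

\begin{proposition}[Key decomposition]\label{key}
Let $f\in L^2_tL^p_x(I\times\R^d)$ and $w(t):=\int_{t_1}^te^{i(t-s)\Delta}f(s)\,ds$, and suppose that $w(t_2)\in L^2_x$. Then for each $h>0$ we can write $w=a+b$ on $I$, with
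$$h^{-1/2}\|a\|_{L^2_{t,x}}+\|b\|_{L^2_tL^q_x}\lesssim\|w(t_2)\|_{L^2_x}+h^{-1/2}\|f\|_{L^2_tL^p_x}.$$
\end{proposition}

\begin{proof}
Call the right side $A$. Extend $f$ by zero outside $I$, and set
$$w_T(t):=\int_{t-T}^te^{i(t-s)\Delta}f(s)\,ds.$$
We claim that
\begin{equation}\label{l2}
\|w_T\|_{L^2_{t,x}}^2\lesssim T\|w(t_2)\|_{L^2_x}^2+\|f\|_{L^2_tL^p_x}^2.
\end{equation}
If $f\in L^2_{t,x}$, this is \eqref{identity} for $g(s):=e^{-is\Delta}f(s)$, together with Lemma \ref{weighted}. In general, apply that case to $e^{\delta\Delta}f$ with $\delta>0$. The heat operator maps $L^p_x$ to $L^2_x$, is a contraction on both spaces, and commutes with $e^{it\Delta}$. Hence $e^{\delta\Delta}w_T$ obeys the bound \eqref{l2} uniformly in $\delta$. The claim follows on letting $\delta\to0$, by Plancherel's theorem and monotone convergence.

Now let $T\geq h$. By \eqref{l2}, we have $\|w_T\|_{L^2_{t,x}}\lesssim T^{1/2}A$, and so
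$$\|w_{2T}-w_T\|_{L^2_{t,x}}\lesssim T^{1/2}A.$$
On the other hand, \eqref{disp} with $\rho=p$ and Minkowski's inequality give
$$\|w_{2T}-w_T\|_{L^2_tL^{p'}_x}\lesssim\int_T^{2T}\sigma^{-2}\,d\sigma\ \|f\|_{L^2_tL^p_x}\leq T^{-1}h^{1/2}A.$$
Since $1/q$ is the average of $1/2$ and $1/p'=(d-4)/(2d)$, H\"older's inequality gives
$$\|w_{2T}-w_T\|_{L^2_tL^q_x}\lesssim(h/T)^{1/4}A.$$
On $I$ we have $w_T=w$ once $T\geq|I|$. We may therefore take $a:=w_h$ and $b:=\sum_{j\geq0}(w_{2^{j+1}h}-w_{2^jh})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $E:=\|u\|_{L^\infty_tL^2_x}+\|G\|_{L^1_tL^2_x}$. By weak continuity, $\|u(t)\|_{L^2_x}\leq E$ for every $t\in I$. For $h>0$, consider the $K$-functional
$$K(h):=\inf\big\{h^{-1/2}\|a\|_{L^2_{t,x}}+\|b\|_{L^2_tL^q_x}:\ u=a+b\big\}.$$
It is finite, as we may take $a=u$ and $b=0$.

Given any splitting $u=a+b$ with these norms finite, let $z$ solve $iz_t+\Delta z=Vb+G$ with $z(t_1)=u(t_1)$. By \eqref{str} and \eqref{holder},
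$$\|z\|_{C^0_tL^2_x\cap L^2_tL^q_x}\lesssim E+\eta\|b\|_{L^2_tL^q_x}.$$
The remainder $w:=u-z$ is the Duhamel integral of $f:=-iVa$, and
$$\|w(t_2)\|_{L^2_x}\lesssim E+\eta\|b\|_{L^2_tL^q_x},\qquad\|f\|_{L^2_tL^p_x}\leq\eta\|a\|_{L^2_{t,x}}.$$
Split $w$ by Proposition \ref{key}, and add $z$ to the second piece. This produces a new splitting of $u$, which shows that
$$K(h)\lesssim E+\eta\big(h^{-1/2}\|a\|_{L^2_{t,x}}+\|b\|_{L^2_tL^q_x}\big).$$
Taking the infimum gives $K(h)\lesssim E+\eta K(h)$. For small $\eta$ we conclude that $K(h)\lesssim E$, uniformly in $h$.

Thus $u=a_h+b_h$ with $\|a_h\|_{L^2_{t,x}}\lesssim h^{1/2}E$ and $\|b_h\|_{L^2_tL^q_x}\lesssim E$. Along a suitable sequence $h\to0$ we have $b_h\to u$ almost everywhere, and Fatou's lemma completes the proof.
\end{proof}

\section{Proofs of the unconditional uniqueness theorems}\label{proofs-sec}

\subsection{Proof of Theorem \ref{uncond}}

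By mass conservation, (i) implies (iii). The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are immediate.

Suppose the inequality in (v) holds at a time $t$. If $\eps_d$ is small enough, Lemma \ref{split} and Theorem \ref{smooth} show that $u\in L^2_tL^q_x$ on a neighbourhood of $t$ in $I$. So $u$ is Strichartz class on that neighbourhood. Applying this at every $t$ shows that (v) implies (i). The final assertion of the theorem follows from uniqueness in the Strichartz class. \qed

\subsection{Proof of Theorem \ref{semis}}

By Theorems \ref{main} and \ref{quant}, (i) implies (ii) and (iii). Each of these implies (iv), which implies (v).

Assume (v). For $t\geq t_0$, apply the local argument just given to the restriction of $u$ to $I\cap[t,\infty)$. It shows that $u$ is Strichartz class on some $I\cap[t,t+\delta)$. The case $t\leq t_0$ is symmetric. Hence $u$ is semi-Strichartz class, and (i) follows from Theorem \ref{main}. \qed

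\section{Failure of uniqueness in four dimensions}\label{four-sec}

When $d=4$, the equation $-\Delta U=U^2$ has singular solutions which are square integrable near the singularity; see Aviles \cite{aviles}. Ni and Sacks \cite{ns} used such solutions to prove non-uniqueness for the heat equation. Their idea adapts to \eqref{nls}, and shows that the hypothesis $d\geq5$ is necessary.

\begin{proposition}[Non-uniqueness]\label{four}
For $d=4$ there are spherically symmetric strong solutions of arbitrarily small mass which are not Strichartz class. In particular, strong solutions are not unique.
\end{proposition}

\begin{proof}
The function $U(x):=|x|^{-2}y(\log(1/|x|))$ solves $-\Delta U=U^2$ for $0<|x|<1$ provided $y''+2y'+y^2=0$ on $(0,\infty)$. With $\zeta:=(1/y)'$, this equation becomes
$$y'=-\zeta y^2,\qquad\zeta'=1-2\zeta+2y\zeta^2.$$
The region $0<y\leq1/4$, $1/2\leq\zeta\leq1$ is forward invariant, because $\zeta'>0$ on its edge $\zeta=1/2$ and $\zeta'<0$ on its edge $\zeta=1$. A solution starting there has $y(s)$ comparable to $(1+s)^{-1}$, and $y'=O(y^2)$. Hence $U$ is in $L^2$ but not in $L^4$ near the origin. Also $|x|^2U+|x|^3|\nabla U|\to0$ as $x\to0$, so $-\Delta U=U^2$ holds across the origin in the sense of distributions.

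Let $W:=\chi U$, where $0\leq\chi\leq1$ is a smooth radial cutoff equal to $1$ near the origin, with support so small that $\|W\|_{L^2_x}\leq\eta$. Then $R:=\Delta W-F(W)$ is bounded and compactly supported. Consider the problem
$$iz_t+\Delta z=F(W+z)-F(W)-R,\qquad z(0)=0,$$
in the ball of radius $\eta$ of the radial subspace of $C^0_tL^2_x\cap L^2_tL^4_x([0,T]\times\R^4)$. On this ball, \eqref{holder} gives
$$\|F(W+z)-F(W+\tilde z)\|_{L^2_tL^{4/3}_x}\lesssim\eta\|z-\tilde z\|_{L^2_tL^4_x},$$
and $\|R\|_{L^1_tL^2_x}=T\|R\|_{L^2_x}$. By \eqref{str}, the contraction mapping theorem provides a solution $z$ if $\eta$ and then $T$ are small.

Now $u:=W+z$ is a strong solution with data $W$ and mass at most $4\eta^2$, and $u(t)\notin L^4_x$ for almost every $t$. So $u$ differs from the Strichartz class solution with the same data.
\end{proof}

\end{document}
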